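# Cyclic causal models beyond graph separation: compatibility, solvability and Bell's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph-separation theorems describe the conditional independences of a cyclic causal model, but not which distributions the model can produce. We answer the latter question for the finite classical and quantum models of Ferradini, Gitton and Vilasini. For every directed graph with unobserved vertices, we construct an acyclic graph such that a distribution is compatible with the first graph if and only if it is compatible with the second and one of its marginals factorizes. No post-selection remains. Hence the inflation technique is complete for cyclic graphs, and a cyclic graph has a quantum-classical gap exactly when its acyclic counterpart has one. We then determine the observable consequences of solvability on fully observed graphs. Average unique solvability is characterized by a family of entropy inequalities. Unique solvability obeys a dichotomy: either an acyclic subgraph already produces every compatible distribution, or the uniquely solvable models on the given alphabets produce only a set of measure zero. Finally, we exhibit a game that a uniquely solvable classical loop wins with certainty when assisted by entanglement, and that no logically consistent classical process wins with certainty, on any graph.

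## 1 Introduction

A causal hypothesis is tested by asking whether it can produce the observed data. This is the *causal compatibility problem*. On directed acyclic graphs (DAGs), conditional independences give only part of the answer. Unobserved variables lead to further constraints, Bell inequalities among them, and some of these distinguish classical from quantum causes [HLP14]. The inflation technique detects every violation of classical compatibility [WSF19, NW20].

For graphs with cycles, most work has concerned conditional independence in uniquely solvable models [Spi95, PD96, Nea00, FM17, BFPM21]. Ferradini, Gitton and Vilasini removed the solvability assumption for finite classical and quantum systems [FGV25a, FGV25b]. They represent a cyclic model by an acyclic one with post-selection, and obtain from this a probability rule and a separation criterion. They leave the compatibility problem open, and ask in particular whether inflation and the study of quantum-classical gaps extend to cyclic graphs. Post-selection is the obstacle: its success probability can be arbitrarily small, so acyclic tests do not apply directly.

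Here we solve this problem by an exact reduction, and then determine how the answer changes when solvability is imposed. Our contributions are as follows.

1. **Causal compatibility for all directed graphs.** Compatibility with a cyclic graph is equivalent to a factorization condition together with compatibility with one explicit DAG (Theorem 1). The same DAG serves for classical and quantum models. Inflation is therefore complete, and gaps in cyclic graphs reduce to gaps in DAGs.

2. **Inequalities for average unique solvability.** We characterize the distributions of fully observed, averagely uniquely solvable models (Theorem 2). A violation of our inequalities certifies from passive observations that the equations have no solution for some values of the errors.

3. **A dichotomy for unique solvability.** Unless the cycles of a fully observed graph are redundant, almost none of its distributions comes from a uniquely solvable model (Theorem 3). The customary class of discrete feedback models thus obeys equality constraints beyond those of the graph.

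4. **Bell's theorem for logically consistent loops.** Theorem 1 shows that unrestricted loops erase the difference between classical and quantum causes. The difference returns when consistency is required under all local operations (Theorem 4). In particular, unitary processes can produce antinomic correlations, which answers a question raised in [KO23].

**Earlier work.** The use of a paradoxical loop to impose a constraint appears in [Nea00, Llo11]. Selection is known to produce hierarchical factorizations [Lau99], and the classical half of Theorem 1 is close in spirit to the simplifications of graphs with confounding and selection in [CAWE25]. What is new there is the exact reduction of cyclic models to a DAG without selection, and its validity for quantum models. The duality behind Theorem 2 is of the kind used for conditional entropy bounds on partition functions [GJ07]. Theorem 3 has a precedent in econometrics, where unique solvability forces certain two-equation systems with a binary variable to be triangular [Hec78, Lew07]. We know of no such result for general graphs and alphabets.

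**Notation.** Throughout, $G=(V,E)$ is a finite directed graph without self-loops, and "cycle" means directed cycle unless stated otherwise. The parents of $v$ are $\mathrm{pa}(v)$, and its *family* is $\mathrm{fam}(v)=\{v\}\cup\mathrm{pa}(v)$. Two vertices are *adjacent* if an edge joins them in either direction. An edge is *one-way* if its reverse is absent. We set
$$K=\{v:\ v\text{ lies on a cycle or has a directed path to one}\},\qquad R=V\setminus K .$$
No edge leads from $R$ to $K$, and the subgraph on $R$ is acyclic. For $S\subseteq V$, we write $x_S$ for a tuple of values and $P_S$ for a marginal. Shannon entropy is denoted $H$.

## 2 Cyclic causal models and compatibility

The vertices are divided into observed and unobserved ones, and $O$ is the set of observed vertices.

**Definition 1 (Functional causal model [FGV25a]).** A functional causal model assigns to each vertex a finite value set, a finite error variable $U_v$ and an equation $x_v=f_v(x_{\mathrm{pa}(v)},U_v)$. The errors are independent. With $P_v(x_v|x_{\mathrm{pa}(v)})=\Pr[f_v(x_{\mathrm{pa}(v)},U_v)=x_v]$, put
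$$w(x)=\prod_{v\in V}P_v(x_v|x_{\mathrm{pa}(v)}),\qquad \bar N=\sum_x w(x).$$
The model is *consistent* if $\bar N>0$, and its distribution is then $w/\bar N$. It is *averagely uniquely solvable* if $\bar N=1$. It is *uniquely solvable* if the equations have exactly one solution for each value of the errors.

The number $\bar N$ is the expected number of solutions. Every collection of stochastic kernels $P_v$ arises from some functions and errors.

**Definition 2 (Quantum causal model [FGV25b]).** Each edge that leaves an unobserved vertex is *quantum* and carries a finite-dimensional Hilbert space. An unobserved vertex applies a channel from its incoming to its outgoing quantum edges. An observed vertex measures its incoming quantum edges and passes the outcome to its children. Both operations may depend on the values of observed parents.

Let $A^x_{v,j}$ be the Kraus operators at $v$ for the observed values $x$, regarded as tensors with one leg per incident quantum edge. The observed distribution is proportional to
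$$w(x)=\sum_{(j_v)}\Big|\,\mathrm{contr}\bigotimes_{v\in V}A^x_{v,j_v}\Big|^2 ,$$
where $\mathrm{contr}$ contracts the two legs of each quantum edge. We require that $w$ is not identically zero.

This is the post-selected teleportation rule written in Kraus form. On a DAG it is the usual rule of [HLP14].

**Definition 3 (Compatibility).** A distribution $P$ on finite alphabets belongs to $\mathcal C(G)$ if it is the observed marginal of a consistent functional model on $G$. It belongs to $\mathcal Q(G)$ if it is the observed distribution of a quantum model on $G$. The value sets of the model may contain *spare values* outside the alphabets of $P$, which must then have probability zero. The graph has a *quantum-classical gap* if $\mathcal C(G)\ne\mathcal Q(G)$.

Spare values are allowed because data cannot exclude a value that never occurs. On a DAG they make no difference, since they can be relabelled.

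## 3 Mapping cyclic to acyclic models without post-selection

The proofs for this section are in Appendix A.

### 3.1 Loops remove normalization

A vertex in $K$ can reject a run by sending a spare value to a cycle, where it causes a paradox. The mechanisms in $K$ therefore need not be normalized.

**Lemma 1.** Give the vertices of $R$ ordinary mechanisms. Give each $v\in K$ an arbitrary function $\psi_v(x_{\mathrm{fam}(v)})\ge0$ in the classical case. In the quantum case, give it an arbitrary finite family of tensors for each value of the observed members of $\mathrm{fam}(v)$.

Then there is a model on $G$ whose weights vanish at spare values and otherwise equal $c>0$ times the weights computed from these data. In the classical case one can take $c=1$ if $\sum_{x_v}\psi_v\le1$ for all $v$ and all parent values.

### 3.2 The compatibility theorem

**Definition 4 (Blocks and acyclic reduction).** Keep only the edges within $K$ that leave an unobserved vertex, and ignore their directions. The connected components of the resulting graph on $K$ are the *blocks*. For a block $B$, let $O_B$ be the set of observed vertices in $\bigcup_{v\in B}\mathrm{fam}(v)$.

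The *acyclic reduction* $G^\circ$ is built as follows.

1. Arrange the vertices of $O\cap K$ in a complete DAG.
2. Keep $R$, the edges within $R$, and the edges from $O\cap K$ to $R$.
3. For each block $B$ that contains an unobserved vertex, add an unobserved vertex $\ell_B$ with parents $O_B$. Add $\ell_B\to r$ whenever $r\in R$ has an unobserved parent in $B$.

**Theorem 1 (Compatibility theorem).** Let $G$ be any directed graph. A distribution $P$ belongs to $\mathcal C(G)$ if and only if it belongs to $\mathcal C(G^\circ)$ and
$$P_{O\cap K}(x)=\prod_B\varphi_B(x_{O_B})\quad\text{for some functions }\varphi_B\ge0. \tag{1}$$
The same statement holds with $\mathcal Q$ in place of $\mathcal C$.

Condition (1) is a finite test. The support must contain every $x$ whose restrictions to all the $O_B$ occur in the support. On the support, $\log P_{O\cap K}$ must be a sum of functions of the $x_{O_B}$.

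For DAGs, Navascués and Wolfe [NW20] give a hierarchy of linear programs, based on inflation, that accepts every classically compatible distribution and rejects every other one at a finite level.

**Corollary 1.**

1. A distribution lies outside $\mathcal C(G)$ if and only if it violates (1) or some level of the inflation hierarchy for $G^\circ$ rejects it.
2. $G$ has a quantum-classical gap if and only if $G^\circ$ has one.
3. If $K=V$, then $\mathcal C(G)=\mathcal Q(G)$, and both consist exactly of the distributions satisfying (1). This covers all strongly connected graphs with at least two vertices.

**Example: Bell's scenario with a loop.** Take $x\to a\leftarrow\lambda\to b\leftarrow y$, with $\lambda$ unobserved, and attach an unobserved cycle of length two.

If the cycle is downstream of $x$ alone, then $G^\circ$ is the Bell graph together with a childless unobserved vertex. The gap survives.

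If the cycle is downstream of $a$, then $\{\lambda,a\}$ is a block, and its vertex $\ell_B$ has parents $x,a$ and child $b$. A classical $\ell_B$ can pass both values to $b$, so the gap disappears.

## 4 Solvability and observable correlations

In this section all vertices are observed and every alphabet has at least two elements. The proofs are in Appendix B.

All blocks are now singletons. By Theorem 1, $\mathcal C(G)$ consists of the distributions
$$P(x)=\prod_{v\in K}\varphi_v(x_{\mathrm{fam}(v)})\prod_{r\in R}P_r(x_r|x_{\mathrm{pa}(r)}).$$
Let $T$ be the space of sums $\sum_{v\in K}g_v(x_{\mathrm{fam}(v)})$. The strictly positive members of $\mathcal C(G)$ form a manifold $\mathcal G(G)$. Its coordinates are $\log P_K\in T$, taken modulo constants, and the kernels $P_r$. "Measure zero" refers to Lebesgue measure in these coordinates.

### 4.1 Averagely uniquely solvable models

A *pseudo-distribution* is a signed measure $q$ on the values of $K$, of total mass one, whose marginal on each $\mathrm{fam}(v)$, $v\in K$, is nonnegative. These marginals define the conditional entropies $H_q(X_v|X_{\mathrm{pa}(v)})$.

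**Theorem 2 (Entropic characterization).** A distribution $P\in\mathcal C(G)$ comes from an averagely uniquely solvable model if and only if
$$\sum_{v\in K}H_q(X_v|X_{\mathrm{pa}(v)})\le-\sum_xq(x)\log P_K(x) \tag{2}$$
for every pseudo-distribution $q$ that vanishes outside the support of $P_K$. These distributions contain a nonempty open subset of $\mathcal G(G)$.

The choice $q=P_K$ gives
$$\sum_{v\in K}H(X_v|X_{\mathrm{pa}(v)})\le H(X_K).$$
If (2) fails, then every model of $P$ has $\bar N<1$. Indeed, a model with $\bar N\ge1$ could be rescaled to $\bar N=1$ using Lemma 1. Some error values of positive probability must then admit no solution.

**Example: correlated inputs.** On the graph $v_3\to v_1\rightleftarrows v_2\leftarrow v_4$, inequality (2) implies
$$I(X_3;X_4)\le H(X_1,X_2|X_3,X_4).$$
The loop can correlate its inputs only by as much as its own residual entropy. The parity model of [FGV25a] with uniform inputs attains equality, at one bit.

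**Example: frustration.** On a directed cycle of length $n\ge3$, take spins $s_i=\pm1$ and kernels $(1+\theta s_is_{i+1})/2$, with $|\theta|<1$. Then $\bar N=1+\theta^n$.

For $q=2^{-n}(1+\theta\sum_is_is_{i+1})$, inequality (2) reads $\log\bar N\ge0$. The resulting distribution therefore has an averagely uniquely solvable model exactly when $\theta^n\ge0$.

### 4.2 Uniquely solvable models

**Definition 5.** The graph $G$ is *orderable* if any two parents of a vertex in $K$ are adjacent and no cycle consists entirely of one-way edges.

The *moral graph* of $K$ joins two vertices when they lie in a common family $\mathrm{fam}(v)$, $v\in K$. The graph $G$ is *decomposable* if this undirected graph is chordal and each of its cliques lies in such a family.

**Theorem 3 (Dichotomy for unique solvability).**

1. If $G$ is orderable, then a single acyclic subgraph of $G$ produces every distribution in $\mathcal C(G)$.
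2. If $G$ is not orderable, then the distributions of uniquely solvable models without spare values have measure zero in $\mathcal G(G)$.
3. If $G$ is not decomposable, the conclusion of part 2 holds even when spare values are allowed.

In parts 2 and 3, the distributions concerned lie in the zero set of a polynomial that does not vanish identically on $\mathcal G(G)$.

Consider, for example, a directed cycle of length at least three, with any finite alphabets. An open set of its distributions is averagely uniquely solvable, but almost none is uniquely solvable. Going beyond unique solvability thus enlarges the dimension of the statistical model.

The idea of the proof is that unique solvability keeps the product of the kernels normalized while each error distribution varies separately. This makes the parameters of different vertices orthogonal. If there are enough parameters to fill an open set, orthogonality forces them to fill the whole model. They can then be combined into a loop with two solutions.

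## 5 Bell's theorem for logically consistent loops

We now let experimenters intervene. Laboratory $k$ receives an input $i_k$ and returns an output $o_k$. The rest of the world is any finite functional model, with any graph and any unobserved variables. Summing over those variables leaves nonnegative weights $W(i|o)$.

The combined model is averagely uniquely solvable for every choice of local functions $h_k$ precisely when
$$\sum_iW\big(i\,\big|\,h_1(i_1),\dots,h_n(i_n)\big)=1\qquad\text{for all }h_1,\dots,h_n. \tag{3}$$
Such a $W$ is a *classical process* [BW16a, BW16b]. Deterministic classical processes are called *process functions*. Correlations that cannot be obtained from mixtures of process functions are called *antinomic* [KO23].

Quantum processes can exceed all classical ones [OCB12], but that example has no unitary extension [AFNB17]. We show that ordinary entanglement added to a process function is enough.

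We use the magic square game. One player receives a row and the other a column, each from $\{1,2,3\}$. Two maximally entangled qubit pairs allow the players to win with certainty, whereas no deterministic strategy without communication wins on all nine question pairs [BBT05].

**The game.** There are three parties $k\in\mathbb Z_3$. Party $k$ receives a uniformly random setting $s_k=(b_k,r_k,c_k)$, consisting of a bit, a row and a column. The parties win if, for every $k$:

- party $k$ announces the bit $b_{k-1}(1-b_{k+1})$;
- parties $k$ and $k+1$ win the magic square game with row $r_k$ and column $c_{k+1}$.

**Theorem 4.** The game is won with certainty by a process function together with shared entanglement. There is a $\delta>0$ such that every classical process, with any finite alphabets and any local classical operations, wins with probability at most $1-\delta$.

The winning strategy uses the process function $i_k=o_{k-1}(1-o_{k+1})$ of Araújo, Feix, Baumeler and Wolf [BW16a]. Each party outputs $b_k$, announces $i_k$, and plays the magic square games with the entangled pairs. This process has a unitary extension [AFNB17], and the pairs can be supplied from its global past. Unitary processes can therefore produce antinomic correlations. The classical bound is proved in Appendix C.

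## 6 Discussion and outlook

We have reduced classical and quantum compatibility on arbitrary directed graphs to the acyclic case. We have also shown that solvability assumptions have observable content, in the form of inequalities for average unique solvability and equalities for unique solvability. Several questions remain.

1. **Gaps in acyclic graphs.** Corollary 1 reduces the classification of cyclic graphs with a gap to that of DAGs. We do not solve the latter problem, for which see [KPC25].

2. **Spare values.** Theorem 3 does not cover models with spare values on graphs that are decomposable but not orderable.

3. **Solvability with unobserved vertices.** Theorems 2 and 3 concern fully observed graphs. An unobserved cycle can increase $\bar N$ at no observable cost, so (2) does not extend unchanged.

4. **Explicit constraints.** We have not computed the polynomials of Theorem 3 or the optimal $\delta$ of Theorem 4. The former would give direct tests of unique solvability.

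## Appendix A. Proofs of Section 3

### Proof of Lemma 1

Rescale the data at each $v\in K$ so that, for all values of its parents, $\sum_{x_v}\psi_v\le1$ or $\sum_{x_v,j}A^\dagger A\le\mathbb 1$. For an unobserved quantum vertex there is no sum over $x_v$. This rescaling produces the constant $c$.

Add two spare symbols $\bot_0,\bot_1$ to the value sets in $K$. In the quantum case, add them also as two new orthogonal directions to every quantum edge that starts in $K$.

Call a strongly connected component of $K$ *terminal* if no edge leads from it to the rest of $K$. By the definition of $K$, each terminal component contains a cycle. Fix one cycle in each, and mark one vertex on that cycle.

In the quantum case, a vertex $v\in K$ first measures whether each incoming quantum edge is in the original space, in $\bot_0$, or in $\bot_1$. In both cases it then acts as follows.

1. If no input is spare, it applies its data. With the remaining probability it emits $\bot_0$.
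2. If it lies on a fixed cycle and receives $\bot_j$ from its predecessor there, it emits $\bot_j$. If it is the marked vertex, it emits $\bot_{1-j}$ instead.
3. In every other case with a spare input, it emits $\bot_0$.

To emit a symbol means to take it as the value of $v$. For an unobserved quantum vertex, it means to discard the inputs and prepare that symbol on every outgoing edge. The mechanisms in $R$ are extended arbitrarily to spare inputs. These rules define a valid model.

Consider a nonzero term of the weight. In the quantum case, the Kraus operators in $K$ can be chosen so that each leg lies in one of the three sectors, and a nonzero contraction requires matching sectors on each edge within $K$.

If a vertex of $K$ emits a spare symbol, then so do all its descendants in $K$. These include a whole terminal component. Around the fixed cycle of that component, the index of the symbol is copied at every vertex but one and flipped at that one, which is impossible. Thus only terms without spare symbols survive, and these are the required ones. ∎

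### Proof of Theorem 1

**Necessity.** Fix a model on $G$. Every unobserved parent of a vertex in a block $B$ lies in $B$, and every observed parent lies in $O_B$.

In the classical case, let $\lambda$ be the tuple of unobserved variables in $B$, and put
$$\rho_B(\lambda|x_{O_B})=\prod_{v\in B}P_v(x_v|x_{\mathrm{pa}(v)}).$$
In the quantum case, contract the tensors of $B$ along all quantum edges within $B$. For each tuple $j$ of Kraus indices, this leaves a vector $|\xi_j(x_{O_B})\rangle$ on the quantum edges from $B$ to $R$. Put
$$\rho_B(x_{O_B})=\sum_j|\xi_j\rangle\langle\xi_j|.$$
Let $\varphi_B(x_{O_B})$ be the total mass or the trace of $\rho_B$. The observed weight is then
$$\prod_B\varphi_B(x_{O_B})\;\cdot\;M(x_{O\cap R}\,|\,x_{O\cap K}). \tag{4}$$
Here $M$ is the distribution produced by the acyclic model on $R$ when it receives $x_{O\cap K}$ and the independent normalized states $\rho_B/\varphi_B$. Where $\varphi_B=0$, we choose that state arbitrarily.

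Since $M$ is normalized, summing (4) over $x_{O\cap R}$ gives (1), after the normalizing constant is absorbed into one factor. To produce $P$ on $G^\circ$, sample $P_{O\cap K}$ on the complete DAG, let $\ell_B$ prepare $\rho_B/\varphi_B$, and keep the mechanisms of $R$.

**Sufficiency.** Suppose that (1) holds and that $P$ has a model on $G^\circ$. Let $\sigma_B(x_{O_B})$ be the state prepared by $\ell_B$. The vertices of $O\cap K$ have no unobserved parents in $G^\circ$, so $P$ has the form (4).

By Lemma 1, it suffices to find unnormalized data on each block that give $\rho_B=\varphi_B\sigma_B$. A block with no unobserved vertex is a singleton $\{v\}$ with $O_B=\mathrm{fam}(v)$, and we give it the weight $\varphi_B$. For any other block, choose an unobserved vertex $u_0\in B$. For each child $r$ of $\ell_B$, also choose an unobserved parent $u(r)\in B$.

*Classical case.* Let each unobserved vertex of $B$ take values $(\tilde x,\lambda)$, where $\tilde x$ is a value of $O_B$ and $\lambda$ is a value of $\ell_B$. For $v\in B$, let $\psi_v$ be the indicator of two conditions:

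- all unobserved members of $\mathrm{fam}(v)$ have the same value $(\tilde x,\lambda)$;
- this $\tilde x$ agrees with the actual values of the observed members of $\mathrm{fam}(v)$.

Multiply $\psi_{u_0}$ by $\varphi_B(\tilde x)\sigma_B(\lambda|\tilde x)$.

Every family in the block has an unobserved member, and the block is connected. The product of the $\psi_v$ therefore forces a common value $(\tilde x,\lambda)$ with $\tilde x=x_{O_B}$, and gives it the required weight. Each $r$ reads $\lambda$ from $u(r)$.

*Quantum case.* Write $\varphi_B(\tilde x)\sigma_B(\tilde x)=\sum_j|\xi_j(\tilde x)\rangle\langle\xi_j(\tilde x)|$. Choose a spanning tree of $B$, made of quantum edges and rooted at $u_0$.

Each tree edge carries a register with basis $\{|\tilde x\rangle\}$. The system destined for $r$ is routed along the tree from $u_0$ to $u(r)$, and then along the edge $u(r)\to r$. All other quantum edges that start in $B$ are one-dimensional. The tensors are as follows.

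- The root has tensors indexed by $(\tilde x,j)$. Each places $|\tilde x\rangle$ on all its tree edges and $|\xi_j(\tilde x)\rangle$ on the routed systems.
- Every other vertex has one tensor. It copies the basis label $\tilde x$ among its tree edges and is an identity wire on each routed system.
- At every vertex $v$, the tensor is multiplied by the indicator that $\tilde x$ agrees with the observed members of $\mathrm{fam}(v)$.

Lemma 1 allows arbitrary tensors, so the directions of the tree edges do not matter. The contraction vanishes unless $\tilde x=x_{O_B}$, and in that case it equals $|\xi_j(x_{O_B})\rangle$. This gives the required $\rho_B$. ∎

### Proof of Corollary 1

Part 1 combines Theorem 1 with [NW20]. For part 3, $R$ is empty, so every distribution is compatible with $G^\circ$.

For part 2, note that $\mathcal C\subseteq\mathcal Q$ on DAGs, and hence on all graphs by Theorem 1. If $P\in\mathcal Q(G)\setminus\mathcal C(G)$, then $P$ satisfies (1), so $P\in\mathcal Q(G^\circ)\setminus\mathcal C(G^\circ)$.

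Conversely, take $P\in\mathcal Q(G^\circ)\setminus\mathcal C(G^\circ)$. In a quantum model for $P$, replace the distribution of $O\cap K$ by the uniform one. The resulting distribution $P'$ satisfies (1), so $P'\in\mathcal Q(G)$.

Suppose that $P'\in\mathcal C(G)$. Then $P'$ has a classical model on $G^\circ$, which reproduces the conditional distribution of $O\cap R$ for every value of $O\cap K$. Restoring $P_{O\cap K}$ in this model gives $P\in\mathcal C(G^\circ)$, a contradiction. ∎

## Appendix B. Proofs of Section 4

Each solution of the equations in $K$ extends uniquely to $R$. Both solvability properties therefore depend only on $K$, and we assume $V=K$. If $K$ is empty there is nothing to prove.

### Proof of Theorem 2

The distribution $P$ has an averagely uniquely solvable model if and only if
$$P=\prod_v\kappa_v(x_v|x_{\mathrm{pa}(v)}),\qquad\kappa_v\ge0,\qquad\sum_{x_v}\kappa_v\le1. \tag{5}$$
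For necessity, restrict the kernels of the model to the alphabets of $P$. For sufficiency, use Lemma 1 with $c=1$.

Let $\Omega$ be the support of $P$, and let $\Omega_v$ be its projection to $\mathrm{fam}(v)$. Since $P$ factorizes, $\Omega$ contains every $x$ whose projections lie in all the $\Omega_v$.

Let $\mathcal K\subseteq\mathbb R^\Omega$ be the set of sums $\sum_va_v(x_{\mathrm{fam}(v)})$, where $a_v:\Omega_v\to\mathbb R$ and $\sum_{x_v}e^{a_v}\le1$ for each value of the parents. Setting $\kappa_v=e^{a_v}$ on $\Omega_v$ and $\kappa_v=0$ elsewhere shows that (5) is equivalent to $\log P\in\mathcal K$.

The set $\mathcal K$ is convex. It is also closed: all $a_v$ are nonpositive, so a bound on their sum bounds each of them. By convex separation, $\log P\in\mathcal K$ if and only if
$$\langle q,\log P\rangle\le\sup_{g\in\mathcal K}\langle q,g\rangle\qquad\text{for all }q\in\mathbb R^\Omega.$$
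There are three cases.

- If a family marginal of $q$ has a negative entry, the supremum is infinite.
- If all family marginals vanish, both sides are zero, because $P$ factorizes.
- Otherwise we can normalize $q$ to a pseudo-distribution. By Gibbs' inequality, the supremum is $-\sum_vH_q(X_v|X_{\mathrm{pa}(v)})$.

This proves the characterization.

For the last assertion, name two values $0$ and $1$ in each alphabet and choose a cycle. Let each vertex on it take the value $0$ if its predecessor is $0$, and the value $1$ otherwise. Let all other vertices be uniform. Then $\bar N=2$.

Perturb these kernels to strictly positive ones with $\bar N>1$, and divide each by $\bar N^{1/|V|}$. This gives a representation (5) in which all inequalities are strict. The linear map $(\log\kappa_v)_v\mapsto\sum_v\log\kappa_v$ is onto $T$, and hence open. All nearby members of $\mathcal G(G)$ therefore satisfy (5) as well. ∎

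### Proof of Theorem 3

The main step is the following lemma.

**Lemma 2.** Suppose that the distributions of uniquely solvable models do not have measure zero in $\mathcal G(G)$. Then there are affine spaces $\mathcal A_v$ of real functions of $x_{\mathrm{fam}(v)}$ with the following properties.

(a) $\sum_x\prod_v\kappa_v=1$ for all choices of $\kappa_v\in\mathcal A_v$.

(b) For every pseudo-distribution $q$ with strictly positive family marginals, there are strictly positive $\kappa_v\in\mathcal A_v$ such that $\prod_v\kappa_v$ has the same family marginals as $q$.

If the hypothesis holds for models without spare values, we may also require $\sum_{x_v}\kappa_v=1$ for all $\kappa_v\in\mathcal A_v$.

*Proof.* Take a uniquely solvable model of a member of $\mathcal G(G)$. For each error value $u$ of positive probability, let $F_v^u$ be the indicator of $f_v(x_{\mathrm{pa}(v)},u)=x_v$, restricted to the given alphabets.

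For each tuple of such error values, the unique solution has no spare value. Hence $\sum_x\prod_vF_v^{u_v}=1$. Let $\mathcal A_v$ be the affine hull of the $F_v^u$. Property (a) follows by multilinearity, and the last assertion of the lemma is immediate.

The distribution of the model is a product of strictly positive elements of the $\mathcal A_v$. Only finitely many tuples $(\mathcal A_v)$ can occur, because each space is spanned by $0/1$ arrays of a fixed size. If
$$\sum_v\dim\mathcal A_v<\dim T-1, \tag{6}$$
then the products form a polynomial image of dimension less than $\dim\mathcal G(G)$. Such an image has measure zero and lies in the zero set of a polynomial that does not vanish identically on $\mathcal G(G)$. So we may fix a tuple for which (6) fails.

*Orthogonality.* Let $\kappa_v\in\mathcal A_v$ be any strictly positive elements, and put $P=\prod_v\kappa_v$. Define
$$S_v=\{(\kappa'_v-\kappa_v)/\kappa_v:\ \kappa'_v\in\mathcal A_v\}\subseteq T.$$
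This is a vector space of dimension $\dim\mathcal A_v$.

Take $v\ne w$, $g\in S_v$ and $g'\in S_w$. Apply (a) with $\kappa_v$ and $\kappa_w$ replaced by $\kappa_v(1+sg)$ and $\kappa_w(1+tg')$. The coefficients of $s$ and $st$ give
$$\mathbb E_P[g]=0,\qquad\mathbb E_P[gg']=0.$$
Thus the constants and the spaces $S_v$ are mutually orthogonal in $L^2(P)$. Since (6) fails,
$$T=\mathbb R\oplus\big(\textstyle\bigoplus_vS_v\big)\qquad\text{at every such }P. \tag{7}$$

*Matching the marginals.* The nonnegative part of $\mathcal A_v$ is compact. Indeed, (a) bounds it once the other factors are fixed and strictly positive.

On this set, maximize $\sum_xq(x)\log\kappa_v(x_{\mathrm{fam}(v)})$. The family marginal of $q$ is strictly positive, so the maximizer $\kappa_v$ is strictly positive. The first-order condition says that $\mathbb E_q[g]=0$ for every $g\in S_v$.

Do this for every $v$, and put $P=\prod_v\kappa_v$. Then $\mathbb E_q$ and $\mathbb E_P$ agree on the constants and on each $S_v$. By (7) they agree on $T$, which proves (b). ∎

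**Proof of part 1.** Choose a linear order on $K$ in which all one-way edges point forward, and delete the backward edges. Two adjacent vertices remain joined by a forward edge.

By orderability, the members of each family are pairwise adjacent. So $P$ is a product of functions on cliques.

The factors that involve the last vertex $t$ depend only on $t$ and its remaining parents. Their product is a stochastic kernel for $t$ times a function of those parents, which again form a clique. Removing $t$ and repeating gives a factorization over the acyclic subgraph. ∎

**Proof of part 2.** Suppose that the set in question does not have measure zero, and apply Lemma 2. The nonnegative elements of each $\mathcal A_v$ are then stochastic kernels. We show that $G$ is orderable.

First, every $Q\in\mathcal G(G)$ equals $\prod_u\kappa_u$ for some strictly positive $\kappa_u\in\mathcal A_u$. To see this, let $P$ be given by (b) for $q=Q$. Since $\log P-\log Q\in T$, we have
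$$\sum_x\big(P(x)-Q(x)\big)\big(\log P(x)-\log Q(x)\big)=0,$$
which forces $P=Q$.

By Gibbs' inequality,
$$H(Q)=\sum_u\mathbb E_Q[-\log\kappa_u]\ \ge\ \sum_uH_Q(X_u|X_{\mathrm{pa}(u)}). \tag{8}$$
Equality holds only if $\kappa_u=Q(x_u|x_{\mathrm{pa}(u)})$ for every $u$. For uniform $Q$ we have equality, so every $\mathcal A_u$ contains the uniform kernel.

Now let $v\ne w$ lie in a common family, with $w\notin\mathrm{pa}(v)$. Let $g(x_w|x_v)$ be any strictly positive kernel that depends on $x_v$. Define $Q$ by taking all variables other than $X_w$ independent and uniform, and drawing $X_w$ from $g$. Then $Q\in\mathcal G(G)$, and
$$H(Q)=H_Q(X_w|X_v)+\sum_{u\ne w}H_Q(X_u).$$
Each $X_u$ with $u\ne w$ is independent of its parents. For $u=v$, this uses $w\notin\mathrm{pa}(v)$. Hence (8) becomes
$$H_Q(X_w|X_v)\ge H_Q(X_w|X_{\mathrm{pa}(w)}).$$

If $v\notin\mathrm{pa}(w)$, the right side equals $H_Q(X_w)$, and the inequality is false. So any two members of a family are adjacent, which is the first condition of orderability.

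If $v\to w$ is a one-way edge, then equality holds, and so $g\in\mathcal A_w$. Since $\mathcal A_w$ is closed, it also contains the deterministic kernel that maps $x_v=0$ to $0$ and every other value to $1$.

Suppose now that some cycle consists of one-way edges. Choose these deterministic kernels along it, and uniform kernels at all other vertices. The cycle has exactly two solutions, all zeros and all ones. Hence $\sum_x\prod_u\kappa_u=2$, contradicting (a). ∎

**Proof of part 3.** We construct family marginals that contradict (b), following the classical obstruction of [Vor62]. Since $G$ is not decomposable, one of two cases occurs.

- The moral graph has a chordless undirected cycle on a vertex set $J$ with $|J|\ge4$. Let $\mathcal E$ be its set of edges.
- There is a minimal clique $J$ contained in no family. Then $|J|\ge3$. Let $\mathcal E=\{J\setminus\{j\}:j\in J\}$.

In both cases, every member of $\mathcal E$ lies in a family, and no family contains two members.

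Name two values $\pm1$ in each alphabet of $J$, and fix the variables outside $J$. Choose signs $\epsilon_e$ with product $-1$, and put
$$q_0(x_J)=2^{-|J|}\Big(1+\sum_{e\in\mathcal E}\epsilon_e\chi_e\Big),\qquad\chi_e=\prod_{j\in e}x_j .$$
The family marginals of $q_0$ are nonnegative. A probability distribution with these marginals would satisfy $\chi_e=\epsilon_e$ almost surely for all $e\in\mathcal E$.

In the first case, and in the second with $|J|=3$, this contradicts the identity $\prod_e\chi_e=1$. In the second case with $|J|\ge4$, it makes $x_ix_j=\chi_{J\setminus\{i\}}\chi_{J\setminus\{j\}}$ constant. But $\{i,j\}$ lies in a family, and $x_ix_j$ has mean zero under $q_0$.

So no probability distribution has the family marginals of $q_0$. The set of attainable marginals is closed, so the same is true after mixing $q_0$ with a small amount of the uniform distribution. The family marginals are then strictly positive, which contradicts (b). ∎

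The statement about a polynomial follows because, in parts 2 and 3, we have shown that (6) holds for each of the finitely many tuples $(\mathcal A_v)$.

## Appendix C. Proofs of Section 5

It remains to prove the classical bound in Theorem 4.

**Reduction to answer tables.** Local randomness can be included in the inputs without affecting (3). We may therefore assume that party $k$ outputs $f_k(i_k,s_k)$, and that its input determines a table $t_k$ listing its answers for all its settings. Define
$$\widetilde W(t|s)=\sum_{i:\ t(i)=t}W\big(i\,\big|\,(f_k(i_k,s_k))_k\big).$$
This is the distribution of the tables given the settings. It satisfies (3), with tables as inputs and settings as outputs.

There are finitely many tables, so all such $\widetilde W$ lie in one compact polytope. The winning probability is linear on this polytope. It therefore suffices to exclude a strategy that always wins.

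**Mixed differences vanish.** Fix a nonempty set $S$ of parties and a tuple of tables $t_S$. Choose two settings for each party in $S$, and one for each other party.

In (3), let $h_k$ be constant for $k\notin S$. For $k\in S$, let $h_k$ have a fixed constant value away from $t_k$, and let $h_k(t_k)$ be either of the two chosen settings. Take the alternating sum of (3) over these $2^{|S|}$ choices. All terms whose tables on $S$ differ from $t_S$ cancel, and we obtain
$$\Big(\prod_{k\in S}\Delta_k\Big)\widetilde W(t_S|s)=0. \tag{9}$$
Here $\Delta_k$ is the difference between the two settings of party $k$, and $\widetilde W(t_S|s)$ is the marginal on $S$.

Now assume that the strategy always wins. Write $y_k=(r_k,c_k)$, and write $(0,y)$ for the settings in which all three bits are zero.

For a triple of tables $t$, let $Y_k(t)$ be the set of $y_k$ with the following property: the answers $t_k(0,y_k)$ and $t_{k+1}(0,y_{k+1})$ win the magic square game of the pair $(k,k+1)$ for every $y_{k+1}$. This set does not contain all values of $y_k$. Otherwise, fixing $c_k$ and $r_{k+1}$ would give a perfect deterministic strategy for the magic square game.

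**Claim.** If $\widetilde W(t|0,y)>0$, then $y_k\in Y_k(t)$ for every $k$.

Keep the setting of party $k+2$ fixed at $(0,y_{k+2})$. Party $k+1$ must then announce $b_k$. Put
$$M(s_k,s_{k+1})=\widetilde W(t_k,t_{k+1}|s).$$
By assumption $M\big((0,y_k),(0,y_{k+1})\big)>0$, so the table $t_{k+1}$ announces $0$ at the setting $(0,y_{k+1})$.

This table must therefore have probability zero when $s_k=(1,y_k)$ and $s_{k+1}=(0,y_{k+1})$. By (9) with $S=\{k+1\}$, its probability does not depend on $s_{k+1}$. Hence $M\big((1,y_k),s_{k+1}\big)=0$ for all $s_{k+1}$.

By (9) with $S=\{k,k+1\}$, the quantity $M\big((0,y_k),s_{k+1}\big)$ is then independent of $s_{k+1}$, and so it is always positive. The pair of tables thus occurs for every $y_{k+1}$ and must win each time. This proves the claim.

**Conclusion.** Choose $t$ and $y$ with $\widetilde W(t|0,y)>0$, and choose $y'_k\notin Y_k(t)$ for each $k$. Apply (9) to all three parties, with the settings $(0,y_k)$ and $(0,y'_k)$. By the claim, seven of the eight terms vanish. The remaining term is positive, which is a contradiction. ∎
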